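# Securing Quantum Computations When Every Run Is Faulty

Claude

*Autonomous unpublished manuscript*

**Abstract.** A client who prepares single qubits can delegate a quantum computation blindly and verifiably, with no extra qubits on the server, by hiding copies of it among test runs and taking a majority vote. The original protocol of this kind tolerates at most 25% of failed tests. Its successors need either a majority of uncorrupted runs or a reference model of the noise.

We remove both requirements while keeping the same client states, graph and gates. For bounded-error computations with classical inputs and outputs on an $N$-vertex graph of bounded degree, we show that: 1) our protocol is perfectly blind and composably secure with exponentially small error; 2) any fixed number $w$ of flipped outcomes in *every* run, at unknown and adversarial positions, is corrected with $O(N^{2w})$ repetitions, even if 100% of the original tests would fail; 3) unknown local noise of any constant total rate is tolerated with polynomially many repetitions; 4) arbitrary noise that spares any constant fraction of the runs is tolerated with $2^{O(\sqrt N\log N)}$ repetitions. Within our family of protocols, the exponent in 2) is optimal and the one in 4) is optimal up to the logarithm. The main tool is a run that acts, in expectation, as a test and as the computation at once.

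## I. Introduction

Users of a remote quantum computer need to keep their computation private and to know that its result is right. Blind and verifiable delegation provides both guarantees to a Client who can send single qubits [1, 2]. On near-term hardware, such a protocol should also use no more qubits than the computation itself, and it should accept an honest Server whose device is noisy.

Kashefi, Leichtle, Music and Ollivier [3] met these demands for deterministic computations. They interleave computation runs with test runs built from a $k$-colouring of the graph, and take a majority vote. Their protocol tolerates a test failure probability below $1/2k\le 25\%$. For algorithms with inherent error $p$, the threshold becomes $q^*/k$ [4], where
$$q^*=\frac{1-2p}{2-2p}\le\frac12 .$$

Several improvements followed. General stabiliser tests made the detection rate independent of the graph [5]. Circuit-model versions appeared in [6, 7], with [6] giving the threshold $q^*$, and observable estimation was treated in [8]. All of these need most runs to be uncorrupted, because corrupted runs are counted along with the good ones. Fault-tolerant verification [9] withstands far more noise, but enlarges the computation.

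The closest work that goes further without extra qubits is verifiable blind probabilistic error cancellation, by Yang, Kashefi and Ollivier [10]. It inverts a reference noise channel, fixed in advance, by inserting random flips. Acceptance is guaranteed when the actual noise is close to that channel. This leaves out noise that is unknown, unstable or not invertible. For instance, suppose the outcome of the output qubit is replaced by a fair coin. Then every computation run returns a fair coin, whichever flips are inserted, although no run has more than one error.

In this paper we give a protocol that needs neither a good majority nor a noise model. In the protocols above, errors are observed in some runs and the computation is performed in others. We introduce *hybrid runs*, which measure the correlation between the output of a run and the errors of that same run (Section II). Linear combinations of these correlations undo errors without ever locating them (Section III). Security holds against any Server, and the Client needs only a bound on the amount of noise in order to choose the parameters (Section IV). The price is a number of repetitions that grows with the size of the graph (Section V).

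Hybrid runs build on ideas from error mitigation on trusted devices. These are stabiliser projection and recovery in post-processing [11, 12], quasi-probability decomposition into single-qubit operations [13], and Pauli checks performed through circuit cutting [14, 15]. Our contribution is to realise them inside an adaptive blind run, and to build decoders whose success can be certified against a malicious Server. Our test runs are those of [5], and we take linear combinations of their results as in [10].

## II. Measurement-Based Quantum Computing

Let $\Theta=\{k\pi/4:0\le k\le7\}$, $\mathsf Z_\theta=\mathrm{diag}(1,\exp(i\theta))$ and $|+_\theta\rangle=\mathsf Z_\theta|+\rangle$. Measuring *at angle* $\alpha$ means measuring $\mathsf M(\alpha)=\cos\alpha\,\mathsf X+\sin\alpha\,\mathsf Y$, with outcome $s\in\{0,1\}$ for $|+_{\alpha+s\pi}\rangle$.

### A. Basic MBQC Definitions

The public graph $G$ has vertices $V=\{1,\dots,N\}$, listed in measurement order, and maximum degree $\Delta\ge1$. We set $\beta=1+2^{\Delta+1}$. We identify subsets of $V$ with bit strings and write $\chi_S(e)=(-1)^{|S\cap e|}$.

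The graph state $|G\rangle$ is stabilised by $K_v=\mathsf X_v\prod_{u\sim v}\mathsf Z_u$ and by the products $K_S=\prod_{v\in S}K_v$. The states $|G_e\rangle=\mathsf Z^e|G\rangle$ form a real orthonormal basis, and
$$K_S|G_e\rangle=\chi_S(e)|G_e\rangle. \tag{1}$$
Write $K_S=\kappa_S\bigotimes_vP_v$, with $\kappa_S=\pm1$ and $P_v\in\{\mathsf I,\mathsf X,\mathsf Y,\mathsf Z\}$. Let $Q_S$ be its support. Then $S\subseteq Q_S$, $|Q_{\{v\}}|\le\Delta+1$ and $Q_{S\oplus S'}\subseteq Q_S\cup Q_{S'}$.

The Client's *pattern* measures vertex $v$ at an angle $\phi'_v\in\Theta$ that depends on the earlier outcomes $t_1,\dots,t_{v-1}$. These angles include the classical input and the flow corrections. The output is a string $y(t)\in\{0,1\}^\ell$. We assume that, on $|G\rangle$, each bit of $y(t)$ agrees with the correct answer $y^*$ with probability at least $1-p$, where $\gamma:=1-2p>0$. The setting of [3] is $\gamma=1$.

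Define
$$\Pi_v(t)=\frac{\mathsf I+(-1)^{t_v}\mathsf M(\phi'_v)}2,\qquad A_i=\sum_t(-1)^{y_i(t)}\bigotimes_v\Pi_v(t),\qquad f_i(e)=\langle G_e|A_i|G_e\rangle .$$
Thus $f_i(e)$ is the bias of output bit $i$ in the presence of the error $e$. We will use only that
$$|f_i(e)|\le1,\qquad (-1)^{y_i^*}f_i(0)\ge\gamma. \tag{2}$$

### B. Hiding the Computation

A *program* fixes in advance a set of *dummy* vertices, to be measured in the $\mathsf Z$ basis. Every other vertex has an angle $\alpha_v\in\Theta$, which may depend on the earlier outcomes $s_1,\dots,s_{v-1}$. A *run* delegates a program as follows.

1. For each $v$, the Client draws uniform $\theta_v\in\Theta$ and bits $r_v,x_v$, and sets $z_v=\bigoplus_{u\sim v}x_u$. It sends $|r_v\rangle$ if $v$ is a dummy and $|+_{\theta_v}\rangle$ otherwise.
2. The Server applies $\mathsf{CZ}$ along every edge.
3. For $v=1,\dots,N$, the Client sends $\delta_v$, and the Server returns the outcome $b_v$ of measuring $v$ at that angle. For a dummy, $\delta_v=\theta_v$ and $s_v=r_v\oplus x_v$. Otherwise
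$$\delta_v=\theta_v+(-1)^{x_v}\alpha_v+(z_v+r_v)\pi,\qquad s_v=b_v\oplus r_v .$$

This is the blind run of [1–3] with one purely classical addition. The bits $x_v$ apply a random stabiliser, which is the standard way of making a state diagonal in the graph basis [16].

For the analysis only, we define a *reference run*. The angles $\delta\in\Theta^V$ and a string $g$ are drawn uniformly, and the Server is given the entangled state $(\bigotimes_v\mathsf Z_{\delta_v})|G_g\rangle$ and then the angles as usual. An honest noiseless Server disentangles this state and answers $b=g$. We call $e=b\oplus g$ the *flips* of the run. The next lemma is an exact form of the reduction to Pauli deviations used in [2, 3, 5].

**Lemma 1 (Reduction to flips).** *Fix any Server strategy for $n$ runs and any $n$ programs. The joint state of the Client's outcomes and the Server's registers is the same as in the following experiment. Perform $n$ reference runs, obtaining flips $e_1,\dots,e_n$. Then, independently for each $j$, sample the outcomes of program $j$ on $|G_{e_j}\rangle$.*

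The proof is in Appendix C. In these terms, a colour test of [3] fails exactly when $e$ meets the chosen colour class.

### C. Verifiability Through Virtual Trap Insertion

The *test run* for $S\subseteq V$ measures $P_v$ on $Q_S$ and $\mathsf Z$ elsewhere. By (1), its result $\kappa_S\prod_{v\in Q_S}(-1)^{s_v}$ on $|G_e\rangle$ equals $\chi_S(e)$.

We would like to obtain $\chi_S(e)$ and the output from the same run. The two require different bases on $Q_S$, but their product $A_iK_S$ can be expanded into operators that are measurable qubit by qubit.

The *hybrid run* for $S,a\subseteq V$ does this. Outside $Q_S$, the Client follows the pattern: it measures at angle $\phi'_v(t_1,\dots,t_{v-1})$ and sets $t_v=s_v$. For each $v\in Q_S$, it draws two uniform bits $t_v,c_v$ in advance. It feeds $t_v$ to the pattern as though it were the outcome. What it actually measures is the eigenbasis of the unitary $O_v=\mathsf M(\phi'_v)^{c_v}P_v$, and it records the eigenvalue $o_v$. Writing $\mathsf X,\mathsf Y$ as $\mathsf M(\psi)$ with $\psi=0,\pi/2$, the cases are:

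| $P_v$ | $c_v$ | $O_v$ | Measurement | $o_v$ |
|---|---|---|---|---|
| $\mathsf Z$ | 0 | $\mathsf Z$ | dummy | $(-1)^{s_v}$ |
| $\mathsf Z$ | 1 | $-i\,\mathsf M(\phi'_v+\pi/2)$ | angle $\phi'_v+\pi/2$ | $-i(-1)^{s_v}$ |
| $\mathsf M(\psi)$ | 0 | $\mathsf M(\psi)$ | angle $\psi$ | $(-1)^{s_v}$ |
| $\mathsf M(\psi)$ | 1 | $\exp(i(\psi-\phi'_v)\mathsf Z)$ | dummy | $\exp(i(-1)^{s_v}(\psi-\phi'_v))$ |

Finally, the Client adds $a_v\pi$ to the measurement angle of every non-dummy vertex. The *score* for output bit $i$ is
$$\sigma_i=\kappa_S\,\chi_S(a)\,(-1)^{y_i(t)}\;\mathrm{Re}\prod_{v\in Q_S}(-1)^{c_vt_v}o_v\ \in[-1,1].$$
The dummies are known before any qubit is sent, and all angles lie in $\Theta$. A hybrid run is therefore a program in the sense above.

**Lemma 2 (Hybrid runs).** *On $|G_e\rangle$, the hybrid run for $(S,a)$ satisfies*
$$\mathbb E[\sigma_i]=2^{-|Q_S|}\,\chi_S(e)\,f_i(e\oplus a).$$

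The proof is in Appendix D.

## III. Noise-Robust Verifiable Protocol

The Client combines hybrid runs into a corrected estimate of the output. It combines test runs into a certified lower bound on how strongly this estimate points to the right answer.

**Definition 1 (Decoder).** A *decoder* consists of a linear map $D$ and a *witness* $\Phi$, given by real coefficients as
$$(Df)(e)=\sum_{S,a}D_{S,a}\,\chi_S(e)f(e\oplus a),\qquad \Phi(e)=\sum_S\Phi_S\,\chi_S(e),$$
such that
$$(Df)(e)\ge\Phi(e)\quad\text{for all $e$ and all $f:\{0,1\}^V\to[-1,1]$ with $f(0)\ge\gamma$.} \tag{3}$$
It has *cost* $L$ if both $\|D\|:=\sum_{S,a}2^{|Q_S|}|D_{S,a}|$ and $\|\Phi\|_1:=\sum_S|\Phi_S|$ are at most $L$.

> **Protocol 1: Verifiable Blind Delegation with Hybrid Runs**
>
> **Public parameters:** $G$, $\ell$, $\gamma$, a decoder of cost $L$, a threshold $\tau$ with $0<2\tau\le\Phi(0)$, and $n$.
>
> **Client's input:** a pattern on $G$.
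>
> 1. Independently for each $j\in[n]$, the Client secretly picks the test run $S$ with probability $|\Phi_S|/2L$, or the hybrid run $(S,a)$ with probability $2^{|Q_S|}|D_{S,a}|/2L$. With the remaining probability it picks an all-dummy run, which it ignores.
> 2. The parties perform the $n$ runs.
> 3. If run $j$ is a test, $W_j$ is its result times $2L\,\mathrm{sgn}(\Phi_S)$. If it is hybrid, $Y_{j,i}=2L\,\mathrm{sgn}(D_{S,a})\,\sigma_i$. All other $W_j$ and $Y_{j,i}$ are zero.
> 4. If $\sum_jW_j<n\tau$, the Client announces $\mathsf{Abort}$. Otherwise it announces $\mathsf{Ok}$, and sets output bit $i$ to $0$ if $\sum_jY_{j,i}>0$ and to $1$ if not.

*Recovering the majority vote.* Take $Df=f$ and $\Phi=(1+\gamma)\mathbf 1[e=0]-1$. The witness has positive mean exactly when $\Pr[e\ne0]<\gamma/(1+\gamma)=q^*$. The known threshold is thus that of the simplest decoder.

*A first step past it.* For $\gamma=1$, take $(Df)(e)=(1-|e|)f(e)$ and $\Phi=1-|e|$. This decoder has cost $O(\beta N)$, and its witness has positive mean whenever $\mathbb E|e|<1$. For independent flips of probability $\lambda/N$, the admissible range grows from about $\lambda<\ln2$ to $\lambda<1$.

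*Error-correction feature.* To correct $w$ flips, we use Newton's interpolation formula truncated at order $w$:
$$(D_wf)(e)=\sum_{|U|\le w}\mathbf 1[U\subseteq e]\sum_{a\subseteq U}(-1)^{|U|-|a|}f(e\oplus a). \tag{4}$$
This has the required form because $\mathbf 1[U\subseteq e]=\prod_{v\in U}\frac12(1-\chi_{\{v\}}(e))$. We will see that $(D_wf)(e)=f(0)$ whenever $|e|\le w$.

## IV. Security Results and Noise Robustness

### A. Security Analysis

We use Abstract Cryptography [17] and the ideal resource for verifiable delegation [18, 3, 4], recalled in Appendix B. No assumption is made on the Server.

**Theorem 1 (Security of Protocol 1).** *For every decoder, Protocol 1 is perfectly blind and $\epsilon$-composably-secure with*
$$\epsilon=(\ell+1)\exp\!\left(-\frac{n\tau^2}{8L^2}\right).$$

*Proof sketch.* By Lemma 1, the Server in effect chooses the flips of all runs without knowing their types. Given the flips, $W_j$ has mean $\Phi(e_j)$ and $Y_{j,i}$ has mean $(Df_i)(e_j)$. By (3), accepting a wrong bit requires a large deviation of a sum of independent variables. The decision to abort depends only on the tests, so a simulator can reproduce it without the Client's input. The full proof is in Appendix D.

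### B. Noise Robustness

#### 1. Correctness on Honest-but-Noisy Devices

Honest noise consists of channels that do not depend on the Client's secrets, so it can be counted as part of the Server. As in [3], it is *Markovian* if it acts independently, and possibly differently, on each run. The flips $e_j$ are then independent.

A *location* is a single-qubit preparation, transmission, storage step or measurement, or a $\mathsf{CZ}$ gate. A *fault* is an arbitrary channel on the qubits of one location. Each fault accounts for at most $2\Delta$ flips (Appendix E). A run has *local noise of total rate $\lambda$* if a random set of locations is faulty and, for some numbers $\eta_l\ge0$ with $\sum_l\eta_l\le\lambda$, any given locations $l_1,\dots,l_j$ are all faulty with probability at most $\eta_{l_1}\cdots\eta_{l_j}$.

We say that a class of noise is *tolerated with overhead $H$* if one choice of decoder and threshold works for the whole class in the following sense. For every $\epsilon>0$ and $n\ge H\ln((\ell+1)/\epsilon)$, Protocol 1 is $\epsilon$-composably-secure, and it outputs $y^*$ with probability at least $1-\epsilon$ on every device in the class. We can now state our main result.

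**Theorem 2 (Correctness on Noisy Devices).** *For every graph and every $p<1/2$, Protocol 1 tolerates each of the following classes.*

*(a) **Bounded errors.** Every run has at most $w$ flips, where $1\le w\le N$, with arbitrary correlations within and between runs. The overhead is*
$$H=288\,\gamma^{-2}\,(3\beta N/w)^{2w}.$$

*(b) **Local noise of any rate.** The noise is Markovian and local of total rate $\lambda$. The overhead is*
$$H=O\!\left(\gamma^{-2}(5+\beta N)^{2m}\right),\qquad m=O\!\left(\Delta^2\log^2(2\Delta)\,\big(\lambda+\log(2/\gamma)\big)\right).$$

*(c) **Arbitrary noise.** The noise is Markovian and $\Pr[e_j=0]\ge F>0$ for every run. The overhead is*
$$H=2^{O\left(\Delta\sqrt N\,\log(2N/(\gamma F))\right)}.$$

*In (a) and (b), for fixed $\Delta$, $\gamma$, $w$ and $\lambda$, the overhead and the time needed to tabulate the decoder are polynomial in $N$.*

*Proof sketch.* The protocol accepts if the witness has mean at least $2\tau$ in every run. For (a), the decoder (4) admits a witness equal to $\gamma$ on all errors of weight at most $w$. In (b) and (c) heavier errors occur, and (4) may amplify them. We suppress them by multiplying with a Chebyshev polynomial in $|e|$, a device from approximate inclusion–exclusion [19]. The full proof is in Appendix E.

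As an example, take a brickwork graph, which is universal and bipartite with $\Delta=3$. Suppose that in every run some gate, chosen by an adversary, flips both of its endpoints. Every test run of [3, 4] then fails, and no run is free of errors. Part (a) still delivers the verified answer with overhead $O(N^4)$. The example of the Introduction has $w=1$ and overhead $O(N^2)$.

#### 2. Role of Noise Assumptions

The hypotheses of Theorem 2 serve only to guarantee acceptance. A Client who underestimates the noise risks an abort, but keeps the security of Theorem 1.

No noise tolerated by [3, 4] has to be given up. The Client can first use the majority-vote decoder, at a cost independent of $N$, and move to a stronger decoder only after an abort. The security errors of the attempts add up.

The overhead in (b) also stays polynomial if any constant fraction of the runs, short of all of them, suffer a *crash* that flips a constant fraction of the outcomes. This is shown at the end of Appendix E.

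#### 3. Link to Fault-Tolerance

For classical outputs, part (a) gives the protection of a code correcting $w$ flips, with no encoding. It does not replace fault-tolerance. Our bounds are polynomial for a constant expected number of faults per run, and not for a constant fault probability per gate.

## V. Discussion

#### 1. Overhead Optimisation

The overhead given by Theorem 1 is $H=8(L/\tau)^2$. One may ask whether better decoders would reduce its dependence on $N$.

**Theorem 3 (Limits of Decoders).** *Consider any decoder of cost $L$.*

*(a) If $\mathbb E\,\Phi(e)\ge\tau$ for every distribution supported on $|e|\le w$, then $L/\tau\ge(N/w)^w$.*

*(b) There is an absolute constant $F_0>0$ such that, if $N\ge4$ and $\mathbb E\,\Phi(e)\ge\tau$ for every distribution with $\Pr[e=0]\ge F_0$, then $L/\tau\ge2^{\sqrt N}$.*

The proof is in Appendix F. Among decoders, the exponent $2w$ of Theorem 2(a) is therefore optimal, and the exponent of Theorem 2(c) is optimal up to its logarithm. Theorem 3 says nothing about protocols of other kinds.

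#### 2. Range of Application

The overhead is exponential in $\Delta$, and we have not optimised the constants in Theorem 2(b). Only decoders of low order are plausible candidates for experiments. Theorem 2(c) is of interest for graphs of large treewidth, since planar patterns can already be simulated classically in time $2^{O(\sqrt N)}$ [20]. It remains open whether another method can tolerate arbitrary noise of any constant fidelity with no extra qubits and polynomially many runs.

## VI. Conclusion

Verification with no extra qubits does not need a majority of good runs, and for errors of bounded weight it needs no good runs at all. By changing only its secret choices and its post-processing, a single-qubit Client can correct unknown errors and certify the correction against any Server. On graphs of bounded degree, polynomially many repetitions then suffice for local noise of any constant total rate.

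## Appendix A: Useful Inequalities

**(A1) Azuma–Hoeffding inequality.** Let $X_1,\dots,X_n\in[-2L,2L]$ be adapted to a filtration, and let $\mu_j$ be the mean of $X_j$ given the past. Each of the events $\sum_j(X_j-\mu_j)\ge n\tau$ and $\sum_j(X_j-\mu_j)\le-n\tau$ has probability at most $\exp(-n\tau^2/8L^2)$.

**(A2) Binomial sums.** For $1\le m\le k$, we have $\sum_{j\le m}\binom kj\le(3k/m)^m$.

**(A3) Chebyshev polynomials.** Let $T_0=1$, $T_1=\xi$ and $T_{d+1}=2\xi T_d-T_{d-1}$. Then $|T_d(\xi)|\le1$ for $|\xi|\le1$, and $|T_d(\xi)|\le(2|\xi|)^d$ for $|\xi|\ge1$. On $[1,\infty)$, $T_d$ is non-decreasing, at least $1$, and at least $\frac12(\xi+\sqrt{\xi^2-1})^d$.

**(A4) Moments of local noise.** The number $J$ of faults in a run of total rate $\lambda$ satisfies $\mathbb EJ\le\lambda$ and $\mathbb EJ^m\le(\lambda+m)^m$.

Indeed, summing over ordered tuples of distinct locations gives $\mathbb E[J(J-1)\cdots(J-j+1)]\le\lambda^j$. The coefficient of this falling factorial in $J^m$ is the number of partitions of $m$ items into $j$ blocks. Choosing the least item of each block and then assigning the others bounds this number by $\binom mjm^{m-j}$. The binomial theorem gives the claim.

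## Appendix B: Formal Security Definitions

The *ideal resource* receives from the Client a pattern satisfying the assumption of Section II A. A dishonest Server learns only the public parameters, and inputs one bit that decides whether the Client receives $y^*$ or $\mathsf{Abort}$. With an honest Server, the Client receives $y^*$.

A protocol is *$\epsilon$-composably-secure* if two conditions hold against every distinguisher, including one that chooses the Client's input and sees its output.

- The honest noiseless protocol can be distinguished from the ideal resource with advantage at most $\epsilon$.
- There is a simulator, attached to the Server's interface of the ideal resource, such that the resulting system can be distinguished from the Client's side of the protocol with advantage at most $\epsilon$.

A protocol is *perfectly blind* if the final state of any Server is independent of the Client's input.

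## Appendix C: Proof of the Reduction to Flips

*Proof of Lemma 1.* The $n$ runs form a single run on $n$ disjoint copies of $G$. A Server that receives its qubits in batches is a special case of one that receives them all at the start. Both the graph basis and the programs factorise over the copies. It therefore suffices to prove the lemma for one run on an arbitrary graph with $N$ vertices.

Let $\mathcal F_{\delta,b}$ be the completely positive map that the Server applies when it receives the angles $\delta$ and answers $b$. It takes the received qubits to the Server's final registers, which include the transcript and any side information. Put $\mathsf R_{\delta,b}=\bigotimes_v\mathsf Z_{\delta_v+b_v\pi}$.

In a reference run, the flips equal $e$ exactly when $g=b\oplus e$. The Server's subnormalised state on this event is
$$\omega_e=16^{-N}\sum_{\delta,b}\mathcal F_{\delta,b}\!\left(\mathsf R_{\delta,b}|G_e\rangle\langle G_e|\mathsf R_{\delta,b}^\dagger\right).$$

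Now consider a real run. An outcome string $s$ determines all the angles $\alpha_v$. Let $|m_s\rangle$ be the product of $|s_v\rangle$ over the dummies and $|+_{\alpha_v+s_v\pi}\rangle$ over the other vertices. On $|G_e\rangle$, the program returns $s$ with probability $|\langle m_s|G_e\rangle|^2$.

Fix $x,\delta,b,s$. Exactly one value of $(\theta,r)$ is consistent with them, and it has probability $16^{-N}$. The qubit sent is then $|s_v\oplus x_v\rangle$ for a dummy, and otherwise $|+_{\theta_v}\rangle$ with
$$\theta_v=\delta_v+b_v\pi-\left[(-1)^{x_v}\alpha_v+(s_v+z_v)\pi\right]\pmod{2\pi}.$$
Up to phases, $K_x=\bigotimes_v\mathsf X^{x_v}\mathsf Z^{z_v}$, and $\mathsf X^{x_v}\mathsf Z^{z_v}$ maps $|+_{\alpha_v+s_v\pi}\rangle$ to the state whose angle is the bracket above. The state sent is therefore, up to a phase,
$$|\Psi\rangle=\mathsf R_{\delta,b}\,\overline{K_x|m_s\rangle},$$
where the bar denotes complex conjugation.

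Expand $|m_s\rangle$ in the real basis $|G_e\rangle$. By (1), $K_x$ multiplies the component $e$ by $\chi_x(e)$. Averaging over $x$ removes the cross terms:
$$\mathbb E_x|\Psi\rangle\langle\Psi|=\sum_e|\langle m_s|G_e\rangle|^2\;\mathsf R_{\delta,b}|G_e\rangle\langle G_e|\mathsf R_{\delta,b}^\dagger .$$
Apply $16^{-N}\mathcal F_{\delta,b}$ and sum over $\delta$ and $b$. The Server's subnormalised state on the event that the Client obtains $s$ is $\sum_e|\langle m_s|G_e\rangle|^2\,\omega_e$, as claimed. ∎

## Appendix D: Proof of Verifiability

*Proof of Lemma 2.* Write $Q=Q_S$, and first let $a=0$. No measurement basis depends on the outcomes $s_v$ with $v\in Q$, and neither does $y(t)$. Summing over these outcomes with weights $o_v$ therefore turns their projectors into $O_v$. Each value of $(c_v,t_v)_{v\in Q}$ has probability $4^{-|Q|}$, so
$$\mathbb E[\sigma_i]=\frac{\kappa_S}{4^{|Q|}}\,\mathrm{Re}\sum_{t}(-1)^{y_i(t)}\langle G_e|\bigotimes_{v\notin Q}\Pi_v(t)\otimes\bigotimes_{v\in Q}\Big(\sum_{c\in\{0,1\}}(-1)^{ct_v}\mathsf M(\phi'_v)^{c}P_v\Big)|G_e\rangle .$$
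The inner sum equals $2\Pi_v(t)P_v$. By (1),
$$\mathbb E[\sigma_i]=2^{-|Q|}\,\mathrm{Re}\langle G_e|A_iK_S|G_e\rangle=2^{-|Q|}\chi_S(e)f_i(e).$$

For general $a$, note that $\mathsf Z\mathsf M(\alpha)\mathsf Z=\mathsf M(\alpha+\pi)$ and that $\mathsf Z$ does not affect the measurement of a dummy. Shifting the angles thus amounts to running the unshifted program on $|G_{e\oplus a}\rangle$. The factor $\chi_S(a)$ in the score converts $\chi_S(e\oplus a)$ into $\chi_S(e)$. ∎

*Proof of Theorem 1.* By Lemma 1, we may generate the flips $\mathbf e=(e_1,\dots,e_n)$ and the Server's state first. The Client's programs and outcomes are drawn afterwards.

*Probability of failure.* Given $\mathbf e$, the tuples $(W_j,Y_{j,1},\dots,Y_{j,\ell})$ are independent, and the law of the $j$-th depends only on $e_j$. By (1), Lemma 2 and the probabilities in step 1,
$$\mathbb E[W_j\mid\mathbf e]=\Phi(e_j),\qquad \mathbb E[Y_{j,i}\mid\mathbf e]=(Df_i)(e_j). \tag{5}$$

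Fix $i$, and set $\zeta=(-1)^{y_i^*}$ and $X_j=W_j-\zeta Y_{j,i}$. At most one of the two terms is non-zero, so $|X_j|\le2L$. By (2), condition (3) applies to $\zeta f_i$, which gives $\mathbb E[X_j\mid\mathbf e]\le0$.

If the Client accepts and bit $i$ is wrong, then $\sum_jW_j\ge n\tau$ and $\zeta\sum_jY_{j,i}\le0$. Hence $\sum_jX_j\ge n\tau$. By (A1) and a union bound over $i$,
$$\Pr[\mathsf{Ok}\text{ and output}\ne y^*]\le\ell\exp(-n\tau^2/8L^2). \tag{6}$$

*Simulator.* The simulator performs $n$ reference runs with the Server and learns $\mathbf e$. It draws the run types as in step 1, and computes $W_j=2L\,\mathrm{sgn}(\Phi_S)\chi_S(e_j)$ for the tests. It applies the threshold of step 4 and sends the decision to the Server and to the ideal resource.

By Lemma 1, the joint state of the Server's registers and the decision is exactly the real one. It was produced without the Client's input, which proves perfect blindness. The real and ideal experiments differ only when the real Client accepts an output other than $y^*$. The distinguishing advantage is therefore bounded by (6).

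*Correctness.* For an honest noiseless Server, $\mathbf e=0$ and $\mathbb EW_j=\Phi(0)\ge2\tau$. By (A1), the Client aborts with probability at most $\exp(-n\tau^2/8L^2)$. Adding (6) gives the stated $\epsilon$. ∎

## Appendix E: Proof of Noise-Robustness

**Lemma 3 (Acceptance).** *The class of noise for which $\mathbb E[\Phi(e_j)\mid e_1,\dots,e_{j-1}]\ge2\tau$ for all $j$ is tolerated with overhead $8L^2/\tau^2$.*

*Proof.* Given $e_1,\dots,e_{j-1}$, the variables $W_1,\dots,W_{j-1}$ are independent of $(e_j,W_j)$. By (5), the mean of $W_j$ given all earlier flips and test values is at least $2\tau$. By (A1), the Client aborts with probability at most $\exp(-n\tau^2/8L^2)$. Combine this with (6) and Theorem 1. ∎

To bound costs, define $\|h\|=\sum_S2^{|Q_S|}|h_S|$ for a function $h=\sum_Sh_S\chi_S$. Since $Q_{S\oplus S'}\subseteq Q_S\cup Q_{S'}$, we have $\|hh'\|\le\|h\|\|h'\|$ and $\|hD\|\le\|h\|\|D\|$. The norm $\|\cdot\|_1$ is also submultiplicative. The function $\mathbf 1[v\in e]=\frac12(1-\chi_{\{v\}})$ has $\|\cdot\|\le\beta/2$. Any indicator that fixes some coordinates of $e$ has $\|\cdot\|_1=1$.

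*Proof of Theorem 2(a).* Let $\mathsf S_v$ be the shift $(\mathsf S_vf)(e)=f(e\oplus\{v\})$. Shifts commute, so for a fixed $e$,
$$f(0)=\Big(\prod_{v\in e}\mathsf S_v\,f\Big)(e)=\sum_{U\subseteq e}\Big(\prod_{v\in U}(\mathsf S_v-1)\,f\Big)(e).$$
Equation (4) keeps the terms with $|U|\le w$, and each has modulus at most $2^{|U|}$. Hence
$$(D_wf)(e)=f(0)\ \text{ if }|e|\le w,\qquad |(D_wf)(e)|\le\Lambda_w(|e|):=\sum_{j\le w}2^j\binom{|e|}j\ \text{ for all }e. \tag{7}$$
Condition (3) therefore holds for
$$\Phi(e)=\big(\gamma+\Lambda_w(|e|)\big)\mathbf 1[|e|\le w]-\Lambda_w(|e|).$$

In (4), each $U$ contributes $2^{|U|}$ shifts multiplied by an indicator of norm at most $(\beta/2)^{|U|}$. So
$$\|D_w\|\le L_w:=\sum_{j\le w}\binom Nj\beta^j .$$
The first term of $\Phi$ is a combination of point indicators, with coefficient at most $1+3^j$ at a point of weight $j\le w$. The second is $\sum_{|U|\le w}2^{|U|}\mathbf 1[U\subseteq e]$. Since $\beta\ge5$,
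$$\|\Phi\|_1\le\sum_{j\le w}\binom Nj(1+3^j+2^j)\le3L_w .$$
By (A2), the decoder has cost $L=3(3\beta N/w)^w$. Under the hypothesis, $\Phi(e_j)=\gamma$ always. Lemma 3 with $\tau=\gamma/2$ gives the result. ∎

Parts (b) and (c) follow from a criterion that involves a single moment of the number of flips.

**Lemma 4 (Moment criterion).** *Let $w\ge1$ be an integer, $R\ge1$ and $0<F\le1$. Put*
$$d=\left\lceil\sqrt R\left(2w\log_2(3R)+\log_2\frac8{\gamma F}\right)\right\rceil,\qquad m=2w+d .$$
*There is a decoder with $\Phi(0)=\gamma$ and cost*
$$L=3(1+\beta N)^{2w}\Big(5+\frac{\beta N}{Rw}\Big)^d$$
*such that $\mathbb E\,\Phi(e)\ge\gamma F/2$ whenever $\Pr[|e|\le w]\ge F$ and $\mathbb E|e|^m\le(Rw)^m$.*

*Proof.* Write $k=|e|$ and define
$$\xi(k)=1+\frac{2w-k}{2Rw},\qquad C=T_d(\xi(w)),\qquad B(k)=\frac1C\Big(\frac{3k}w\Big)^{2w}\Big(1+\Big(\frac k{Rw}\Big)^d\Big).$$
The decoder is
$$(Df)(e)=\frac{T_d(\xi(k))}C\,(D_{2w}f)(e),\qquad \Phi(e)=\gamma\,\mathbf 1[k\le w]-B(k).$$

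*Validity.* We check (3) using (7) and (A3).

- If $k\le w$, then $\xi(k)\ge\xi(w)\ge1$. So $(Df)(e)\ge f(0)\ge\gamma\ge\Phi(e)$.
- If $w<k\le2w$, then $\xi(k)\ge1$ and $(D_{2w}f)(e)=f(0)$. So $(Df)(e)\ge0\ge\Phi(e)$.
- If $k>2w$, then $\Lambda_{2w}(k)\le(3k/w)^{2w}$ by (A2). Either $|\xi(k)|\le1$, or $1<|\xi(k)|\le k/(2Rw)$. In both cases $|T_d(\xi(k))|\le1+(k/Rw)^d$. So $(Df)(e)\ge-B(k)=\Phi(e)$.

*Mean of the witness.* Jensen's inequality gives $\mathbb Ek^{2w}\le(Rw)^{2w}$. Together with the bound on $\mathbb Ek^m$, this yields $\mathbb EB\le2(3R)^{2w}/C$. We have $\xi(w)^2-1\ge1/R$, and $1+u\ge2^u$ for $u\in[0,1]$. By (A3),
$$C\ge\tfrac12\big(1+R^{-1/2}\big)^d\ge\tfrac12\,2^{d/\sqrt R}\ge\frac{4(3R)^{2w}}{\gamma F}.$$
Hence $\mathbb EB\le\gamma F/2$ and $\mathbb E\Phi\ge\gamma F/2$.

*Cost.* As a function of $e$, the weight $k$ has $\|k\|\le\beta N/2$ and $\|k\|_1\le N$. Thus $\|\xi\|\le2+\beta N/(4Rw)$. The Chebyshev recurrence gives $\|T_d(\xi)\|\le(1+2\|\xi\|)^d$ by induction. Since $C\ge1$ and $L_{2w}\le(1+\beta N)^{2w}$, we get $\|D\|\le L$. Finally,
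$$\|\Phi\|_1\le(1+N)^w+(3N)^{2w}\big(1+(N/Rw)^d\big)\le L .\qquad∎$$

*Proof of Theorem 2(b).* We first show that $J$ faults cause at most $2\Delta J$ flips. In a reference run without faults, the $\mathsf{CZ}$ gates produce $\bigotimes_v|+_{\delta_v+g_v\pi}\rangle$, so that $b=g$. Expand the Kraus operators of the faults in the Pauli basis and commute them through the remaining $\mathsf{CZ}$ gates. A Pauli operator on $v$ acquires only $\mathsf Z$ factors on neighbours of $v$, and these spread no further. In every term, a qubit that is neither touched by a fault nor adjacent to a touched qubit still gives $b_v=g_v$. A vertex or an edge, together with its neighbours, covers at most $2\Delta$ vertices. Hence $|e|\le2\Delta J$.

Apply Lemma 4 with $F=1/2$ and $w=\lceil4\Delta\lambda+\log_2(16/\gamma)\rceil$. Choose $R=O(\Delta^2\log^2(2\Delta))$ large enough that
$$2\Delta\left(4+\sqrt R\,\big(2\log_2(3R)+1\big)\right)\le R .$$
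Markov's inequality gives $\Pr[|e|>w]\le2\Delta\lambda/w\le1/2$. Moreover, $\lambda\le w$ and $d\le w\sqrt R\,(2\log_2(3R)+1)+1$, so $2\Delta(\lambda+m)\le Rw$. By (A4),
$$\mathbb E|e|^m\le\big(2\Delta(\lambda+m)\big)^m\le(Rw)^m .$$
Both hypotheses of Lemma 4 hold in every run. Lemma 3 applies with $\tau=\gamma/8$ and $L\le3(5+\beta N)^m$. The inequality $m\le Rw/(2\Delta)$ gives the stated bound on $m$.

The decoders for (a) and (b) involve only sets $S,a$ of size at most $w$ and $m$ respectively. For fixed parameters they can be tabulated in polynomial time. ∎

*Proof of Theorem 2(c).* Apply Lemma 4 with $w=1$ and $R=N$. The moment condition holds because $|e|\le N$. Here $d=O(\sqrt N\log(2N/(\gamma F)))$ and $L=3(1+\beta N)^2(5+\beta)^d$. Lemma 3 with $\tau=\gamma F/4$ gives the result. ∎

*Adding crashes.* Fix $\Delta,\lambda,\gamma$ and constants $q<1$ and $c>0$. Suppose that each run independently crashes with probability at most $q$, in which case $|e|\ge cN$. Otherwise it has local noise of total rate $\lambda$.

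Multiply both $D$ and $\Phi$ from part (b) by $h=(1-|e|/N)^\nu$, where
$$\nu=\left\lceil\frac1c\ln\frac{16L}{(1-q)\gamma}\right\rceil=O(\log N).$$
Since $h\ge0$, condition (3) is preserved. The cost grows by a factor at most $\beta^\nu$, which is polynomial in $N$.

Let $N$ be large enough that $N\ge4\nu w$. Then $h\ge3/4$ when $|e|\le w$, and $h\le1$ always. Without a crash, $\mathbb E[h\Phi]\ge3\gamma/8-\gamma/4=\gamma/8$. In a crash, $|h\Phi|\le L\exp(-c\nu)\le(1-q)\gamma/16$. Overall $\mathbb E[h\Phi]\ge(1-q)\gamma/16$, and Lemma 3 gives a polynomial overhead.

## Appendix F: Proof of the Limits of Decoders

*Proof of Theorem 3.* The function $f=\chi_V$ is admissible in (3). Using $|Q_S|\ge|S|$, for any distribution of $e$ we obtain
$$\mathbb E\,\Phi(e)\le\mathbb E\,(D\chi_V)(e)\le L\,\max_S\,2^{-|S|}\,\big|\mathbb E[\chi_S(e)\chi_V(e)]\big| . \tag{8}$$

(a) Let $e$ be the sum modulo 2 of $w$ independent strings. Each is zero with probability $1/2$, and otherwise a uniformly random single vertex. Then $|e|\le w$ and $\mathbb E[\chi_S\chi_V]=(|S|/N)^w$. Since $u\le2^u$ for $u=|S|/w$, this is at most $2^{|S|}(w/N)^w$. By (8), $\tau\le L(w/N)^w$.

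(b) We adapt Špalek's dual polynomial for the OR function [21]. Let $M=\lfloor\sqrt N\rfloor$ and $\mathcal N=\{2,3\}\cup\{i^2:0\le i\le M\}$. For $k\in\mathcal N$, put
$$\rho(k)=\prod_{j\in\mathcal N\setminus\{k\}}\frac1{j-k}.$$
By Lagrange interpolation, $\sum_k\rho(k)P(k)=0$ for every polynomial $P$ of degree at most $M+1$. Consecutive elements of $\mathcal N$ have opposite parity, so $\rho(k)$ has sign $(-1)^k$.

Draw $k$ with probability proportional to $|\rho(k)|$, and then draw $e$ uniformly among strings of weight $k$. The average of $\chi_S$ over weight $k$ is a polynomial in $k$ of degree at most $|S|$, and $\chi_V(e)=(-1)^k$. Hence $\mathbb E[\chi_S\chi_V]=0$ for $|S|\le M+1$. By (8), $\mathbb E\Phi\le L\,2^{-\sqrt N}$.

It remains to bound $\Pr[e=0]$ from below. For $k\ne0$,
$$\left|\frac{\rho(k)}{\rho(0)}\right|=\prod_{j\in\mathcal N\setminus\{0,k\}}\frac j{|j-k|}.$$
For $k=i^2$, this equals
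$$\frac{2\,(M!)^2}{(M-i)!\,(M+i)!}\cdot\frac6{|(i^2-2)(i^2-3)|}\le\frac{12}{|(i^2-2)(i^2-3)|},$$
which is summable over $i\ge1$. For $k\in\{2,3\}$, the ratio is bounded independently of $M$, because $\prod_{i\ge2}i^2/(i^2-k)$ converges. Thus $\sum_k|\rho(k)|\le|\rho(0)|/F_0$ for an absolute constant $F_0>0$, which means $\Pr[e=0]\ge F_0$. ∎
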